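\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand{\mult}{\operatorname{Mult}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\one}{\mathbf 1}

\title[A direct GW/Kronecker correspondence]{Non-displaceable tori in quiver moduli and a direct GW/Kronecker correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reineke, Stoppa and Weist showed that the Euler characteristics of certain abelian quiver moduli are counts of rational tropical curves, and asked for a geometric correspondence between the objects being counted. We give one. A tropical curve prescribes the absolute values of the arrows of a stable representation, and so a Lagrangian torus in the moduli space. We prove that these tori are exactly the toric fibres which cannot be displaced by a Hamiltonian isotopy. The multiplicity of the curve is the number of local systems on the torus which solve the leading term equation of Floer theory. This holds for arbitrary directions of the ends, including the case of quivers with oriented cycles, where the equality with the Euler characteristic can fail. For acyclic quivers we also construct an explicit bijection between localization data and tropical curves counted with multiplicity. It takes the dimensions of the Bia{\l}ynicki-Birula cells to the exponents in the Block--G\"ottsche multiplicities.
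\end{abstract}

\maketitle

\section{Introduction}

\noindent In \cite{rsw}, M. Reineke, J. Stoppa and T. Weist compare the formula of Manschot, Pioline and Sen \cite{mps} for quiver moduli with the degeneration formula for the Gromov--Witten invariants of the tropical vertex \cite{gps}. The comparison reduces the coprime case of the refined GW/Kronecker correspondence \cite{rw} to the identity
\begin{equation}\label{rswid}
\chi\big(M^{\Theta_l-\rm st}_{(k^1,k^2)}(\mathcal N)\big)=N^{\rm trop}[({\bf w}(k^1),{\bf w}(k^2))]
\end{equation}
of \cite[Proposition 4.3]{rsw}. The moduli space on the left parametrizes thin representations of a bipartite quiver $\mathcal N$. Its Euler characteristic is the number of stable spanning trees, or localization data. The right hand side is a weighted count of plane rational tropical curves.

The proof of \eqref{rswid} compares two factorizations in the tropical vertex group, and does not relate an individual curve to any representation. Finding such a relation is the problem posed in \cite[Section 6]{rsw}: a curve of multiplicity $m$ should correspond to $m$ localization data. Two families of examples are treated there. The analogy between trees and curves goes back to \cite{stoppa} and is taken up again in \cite{rw2}. The identity itself has since been refined to Poincar\'e polynomials \cite{fs} and extended to many other quivers \cite{bousseau,ab1,ab2}, again as an equality of invariants.

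In the present paper we solve this problem in two ways.

The first correspondence is canonical. Let $h$ be a rational tropical curve and let $p$ be a point far out on its outgoing edge. The vertices of the quiver are the incoming ends of $h$. For an arrow $\alpha:i\to j$ let $u_\alpha$ be the length of the path in $h$ from $p$ to the vertex at which the ends $i$ and $j$ join. In Section \ref{flows} we show that the representations $X$ with
\[|X_\alpha|^2=u_\alpha\quad\text{for all }\alpha\]
solve the moment map equation, for a stability which records the position of the lines carrying the ends. They therefore form a Lagrangian torus $L_h$ in the moduli space, which is a toric manifold.

Our main result (Theorem \ref{main} and Corollary \ref{maintrop}) characterizes these tori without reference to curves: \emph{a toric fibre is non-displaceable if and only if it is one of the $L_h$}. The multiplicity of $h$ is the number of rank one local systems on $L_h$ which solve the leading term equation of Fukaya, Oh, Ohta and Ono \cite{fooo1,fooo2}. The directions of the ends are arbitrary, so the quiver may have oriented cycles. In that case \eqref{rswid} can fail, but the count of tori still gives the tropical invariant, and no potential is needed. In fact we determine the non-displaceable fibres of the moduli space of thin representations for every quiver without loops and every stability off the walls. They lie over the flows whose minimum on each cycle is attained at least twice.

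The second correspondence has the form asked for in \cite{rsw}. In Section \ref{trees} we construct, for every acyclic quiver, an explicit bijection between stable trees and flow trees counted with multiplicity (Theorem \ref{bijection}). For the quiver $\mathcal N$, flow trees are the tropical curves in \eqref{rswid}. The bijection depends on a generic $\C^*$-action, and it identifies the dimension of the attracting cell of each stable tree. The moduli space is thus decomposed into affine cells, one for each monomial in the Block--G\"ottsche multiplicity \cite{bg} of each curve (Corollary \ref{cells}).

Several ideas come from earlier work. Flow trees originate in the attractor flows of Denef \cite{denef}; their role in Donaldson--Thomas theory was conjectured by Alexandrov and Pioline \cite{ap} and established by Arg\"uz and Bousseau \cite{ab1}. The description of trees by a condition on cycles is that of Ardila and Klivans \cite{ak}. We displace fibres with McDuff's probes \cite{mcduff}, and the one deep result which we use is the non-displaceability criterion of \cite{fooo2}. For general toric manifolds these two methods leave a gap \cite{mcduff}; here they turn out to be complementary. Closest to our main theorem are the work of Gonz\'alez and Woodward \cite{gw}, who obtain non-displaceable fibres from the steps of a toric minimal model program, and that of Kim, Lee and Sanda \cite{kls}, who describe the criterion of \cite{fooo2} by tropicalization. The bijection combines the flips of simple polytopes \cite{mcmullen} with a variant of the bracketing rule of \cite{gk}.

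All our results concern thin dimension vectors, as does the problem in \cite{rsw}. Other dimension vectors are reached only numerically, through the formula of \cite{mps}.

\section{Recollections and notation}\label{recoll}

\subsection{Quivers}\label{quivers}
Let $Q$ be a finite quiver without loops, with vertex set $V$ of cardinality $n$ and arrow set $E$. We write an arrow as $\alpha:\alpha^-\to\alpha^+$. Cycles, trees and connectedness refer to the underlying graph; two arrows with the same pair of ends form a cycle. We call $Q$ acyclic if it has no oriented cycle.

For $S\subset V$ let $Q[S]$ be the full subquiver on $S$ and let $E(S)$ be its set of arrows. For $\theta\in\R^V$ put $\theta(S)=\sum_{i\in S}\theta_i$. The equation $\theta(V)=0$ defines $\R^V_0\subset\R^V$ and $\Z^V_0\subset\Z^V$. Define $\partial:\R^E\to\R^V_0$ and $\delta:\R^V\to\R^E$ by
\[(\partial u)_i=\sum_{\alpha^-=i}u_\alpha-\sum_{\alpha^+=i}u_\alpha,\qquad(\delta f)_\alpha=f_{\alpha^+}-f_{\alpha^-}.\]
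For disjoint $A,B\subset V$ let $m(A,B)$ be the number of arrows from $A$ to $B$ minus the number of arrows from $B$ to $A$. We set
\[\sigma_S=\partial\one_{E(S)}\in\Z^V_0,\]
where $\one$ denotes an indicator function. This vector is supported on $S$, and $\sigma_S(A)=m(A,S\setminus A)$ for $A\subset S$.

A stability is an element $\theta\in\R^V_0$. We call it \emph{regular} if $\theta(S)\neq0$ for all $\emptyset\neq S\subsetneq V$. We call it \emph{generic} if it lies in no proper subspace of $\R^V_0$ defined over $\Q$. Generic stabilities are regular.

A thin representation is a point $X\in\C^E$. It is $\theta$-stable if $\theta(S)<0$ for the support $S$ of each proper non-zero subrepresentation. For regular $\theta$ the moduli space of stable thin representations is, by \cite{king}, the symplectic quotient
\[M=M^\theta(Q)=\{X\in\C^E\mid\partial(|X_\alpha|^2)_\alpha=\theta\}/U(1)^V.\]
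We recall its toric structure (compare \cite{ah}). The map $X\mapsto(|X_\alpha|^2)_\alpha$ sends $M$ onto the polyhedron of flows
\[\Delta=\{u\in\R^E_{\geq0}\mid\partial u=\theta\}.\]
By regularity, the arrows on which a given $u\in\Delta$ is positive connect all the vertices. Hence $U(1)^V/U(1)$ acts freely, and $M$, if non-empty, is a symplectic toric manifold of complex dimension $|E|-n+1$ with moment polyhedron $\Delta$. It is compact if $Q$ is acyclic.

The torus acting on $M$ has cocharacter lattice $N=\Z^E/\delta\Z^V$. Let $\nu_\alpha\in N$ be the class of the basis vector of $\alpha$. The classes of the arrows outside a spanning tree form a basis of $N$. So for $u\in\Delta$ the $\nu_\alpha$ with $u_\alpha=0$ are part of a basis. Call $\alpha$ \emph{active} if $u_\alpha$ vanishes somewhere on $\Delta$. Then the facets of $\Delta$ correspond bijectively to the active arrows, and their primitive inward normals are the $\nu_\alpha$. The interior $\Delta^\circ$ consists of the strictly positive flows in $\Delta$. The fibre over $u\in\Delta^\circ$ is a Lagrangian torus $L(u)\subset M$ with $H_1(L(u),\Z)=N$.

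A spanning tree $T\subset E$ supports a unique $u$ with $\partial u=\theta$. Its value on $\alpha\in T$ is $\theta(S)$, where $S$ is the component of $T\setminus\{\alpha\}$ containing $\alpha^-$. The tree is \emph{stable} if all these values are positive. We write $\mathcal T(Q,\theta)$ for the set of stable trees. They correspond to the vertices of $\Delta$, and so to the torus fixed points of $M$. They are the localization data of \cite[Section 5]{rsw}.

\subsection{Tropical curves}\label{tropical}
Let $n\geq2$ and $V=\{1,\dots,n\}$. Fix non-zero vectors $v_1,\dots,v_n\in\Z^2$, put $v_S=\sum_{i\in S}v_i$, and assume $v_V\neq0$. Fix also lines
\[\mathfrak d_i=\{x\in\R^2\mid v_i\wedge x=\mu_i\},\qquad\mu_i\in\R.\]
By a \emph{tropical curve} we mean a map $h:\Gamma\to\R^2$, up to reparametrization, of the following kind (see \cite[Section 2]{gps}). The graph $\Gamma$ is a trivalent tree with unbounded edges $E_1,\dots,E_n,E_{\rm out}$, and all its edges are oriented towards the end of $E_{\rm out}$. Each edge carries a non-zero vector in $\Z^2$, its weighted direction, and $h$ embeds the edge as a segment or ray in that direction. At each vertex the outgoing vector is the sum of the two incoming ones. Finally $E_i$ carries $v_i$, and $h(E_i)\subset\mathfrak d_i$.

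A vertex $P$ with incoming vectors $v,v'$ has multiplicity $\mult_P(h)=|v\wedge v'|$. We put $\mult(h)=\prod_P\mult_P(h)$. For lines in general position the tropical count is $N^{\rm trop}=\sum_h\mult(h)$.

We associate with these data the quiver $Q_{\bf v}$ on $V$ which has $\max(v_i\wedge v_j,0)$ arrows from $i$ to $j$. It satisfies
\begin{equation}\label{wedge}
m(A,B)=v_A\wedge v_B,\qquad(\sigma_S)_i=v_i\wedge v_S\quad(i\in S).
\end{equation}
A point $p$ on the line $\mathfrak d_{\rm out}=\{x\mid v_V\wedge x=\sum_i\mu_i\}$ defines a stability
\begin{equation}\label{thetap}
\theta_i=v_i\wedge p-\mu_i .
\end{equation}
It is generic for almost all choices of the lines and of $p$, and we always make such a choice. Moving $p$ to $p+tv_V$ replaces $\theta$ by $\theta+t\sigma_V$, which is again generic for all but countably many $t$.

The situation of \eqref{rswid} is that in which the vectors are $(w_{1i},0)$ and $(0,w_{2j})$, and $v_V=(d,e)$ is primitive. Then $Q_{\bf v}$ is the support of $(k^1,k^2)$ in $\mathcal N$. The vector $\sigma_V$ has entries $ew_{1i}$ and $-dw_{2j}$. It is regular, and it defines the slope stability of \cite{rsw}. For large $t$ the numbers $(\theta+t\sigma_V)(S)$ and $\sigma_V(S)$ have the same sign for every $S$. Thus for $p$ far out, the variety $M^\theta(Q_{\bf v})$ is the moduli space in \eqref{rswid}, and the lines and the point $p$ only determine its symplectic form.

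\subsection{Toric fibres}
A Lagrangian is \emph{displaceable} if some compactly supported Hamiltonian isotopy moves it off itself.

Let $Y$ be a compact symplectic toric manifold with cocharacter lattice $N$. Let the facets of its moment polytope be given by affine functions $g_j\geq0$ with primitive linear parts $\nu_j\in N$. Fix an interior point $u$ and coefficients $c_j\in\C^*$. Consider the following conditions on a local system $y\in\Hom(N,\C^*)$ on the fibre over $u$:
\begin{equation}\label{lte}
\sum_{j:\,g_j(u)=t}c_j\,y(\nu_j)\,\nu_j\ \in\ \sum_{j:\,g_j(u)<t}\C\,\nu_j\qquad\text{for all }t>0.
\end{equation}
When all $c_j=1$ this is the \emph{leading term equation} of \cite{fooo1,fooo2}, written without coordinates. For arbitrary $c_j$ it is called a generalized leading term equation.

\begin{thm}[Fukaya--Oh--Ohta--Ono]\label{fooo}
If \eqref{lte} has a solution for some choice of the $c_j\in\C^*$, then the fibre over $u$ is non-displaceable.
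\end{thm}

See \cite[Theorem 1.3 and Corollary 1.4]{fooo2} for $c_j=1$, and \cite[Section 11]{fooo2} for general coefficients. For generic stabilities the first case will suffice.

\section{Tropical curves as representations}\label{flows}

\subsection{Flow trees}
A \emph{hierarchy} on $V$ is a family $H$ of non-empty subsets which contains $V$ and all singletons, and in which any two members are nested or disjoint. Let $H^\circ$ be the set of members with at least two elements. Each $S\in H^\circ$ is the disjoint union of its \emph{children}, the maximal members properly contained in it. We have $|H^\circ|\leq n-1$, with equality if and only if every $S\in H^\circ$ has exactly two children. In that case $H$ is \emph{binary}, and we name the children $A_S$, $B_S$ so that
\[m_S:=m(A_S,B_S)\geq0.\]

\begin{defi}
A flow tree for $(Q,\theta)$ is a binary hierarchy $H$ such that
\begin{equation}\label{cone}
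\theta=\sum_{S\in H^\circ}\ell_S\,\sigma_S\qquad\text{with all }\ell_S>0.
\end{equation}
Its multiplicity is $\mult(H)=\prod_{S\in H^\circ}m_S$.
\end{defi}

\begin{lem}\label{det}
Let $H$ be a binary hierarchy.
\begin{enumerate}
\item The vectors $\sigma_S$, $S\in H^\circ$, have determinant $\pm\prod_Sm_S$ in the lattice $\Z^V_0$.
\item If their span contains a generic $\theta$, then they are linearly independent, all $m_S$ are positive, and $Q[S]$ is connected for all $S\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
The $n-1$ linear forms $x\mapsto x(A_S)$ are a basis of the dual of $\Z_0^V$. Indeed, starting from $x(V)=0$ and using $x(B_S)=x(S)-x(A_S)$, one writes each $x_i$ as an integral combination of them. If $S'\in H^\circ$ does not contain $S$, then it is contained in $A_S$ or disjoint from $A_S$, so $\sigma_{S'}(A_S)=0$. The matrix $(\sigma_{S'}(A_S))$ is therefore triangular, with diagonal entries $m_S$. This proves (1).

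In (2) the span is defined over $\Q$, so it is all of $\R^V_0$. Hence all $m_S\neq0$. In particular some arrow joins $A_S$ and $B_S$, and connectedness follows by induction on $|S|$.
\end{proof}

So for generic $\theta$ the numbers $\ell_S$ are determined by $H$.

\begin{pro}\label{curves}
In the situation of Section \ref{tropical} there are finitely many tropical curves, and their outgoing edges lie on $\mathfrak d_{\rm out}$. The curves whose outgoing edge has $p$ in its interior correspond bijectively to the flow trees for $(Q_{\bf v},\theta)$. The vertices of a curve correspond to the sets $S\in H^\circ$, and their multiplicities are the $m_S$.
\end{pro}

\begin{proof}
Let $h$ be a tropical curve. To an edge of $\Gamma$ assign the set $S$ of those $i$ for which the path from $E_i$ to $E_{\rm out}$ uses this edge. These sets form a binary hierarchy $H$, and the edge of $S$ carries the vector $v_S$. For $S\in H^\circ$ let $x_S\in\R^2$ be the image of the initial vertex of that edge. For $S\neq V$ the edge ends at $x_S+\ell_Sv_S$ for some $\ell_S>0$. By \eqref{wedge}, the condition $h(E_i)\subset\mathfrak d_i$ reads
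\[v_i\wedge x_V-\mu_i=\sum_{S\in H^\circ\setminus\{V\}}\ell_S(\sigma_S)_i .\]
Summing over $i$ gives $x_V\in\mathfrak d_{\rm out}$. Thus $p=x_V+\ell_Vv_V$ for a unique $\ell_V\in\R$, and the conditions become $\theta=\sum_{S\in H^\circ}\ell_S\sigma_S$. By Lemma \ref{det} this equation has at most one solution for each $H$, so there are finitely many curves. The point $p$ is interior to $h(E_{\rm out})$ exactly when $\ell_V>0$.

Conversely, let $H$ be a flow tree. Then $v_{A_S}\wedge v_{B_S}=m_S>0$, so all $v_S$ are non-zero. The points $x_S=p-\sum_{S'\supseteq S}\ell_{S'}v_{S'}$ are the vertices of a tropical curve, by the same computation.
\end{proof}

We say that $p$ is \emph{far out} if it is interior to all outgoing edges. In the situation of \eqref{rswid} we also require that $\theta$ and $\sigma_V$ define the same stable representations.

\subsection{Ultrametric flows}

\begin{defi}
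A flow $u\in\Delta^\circ$ is ultrametric if on every cycle of $Q$ the minimum of $u$ is attained on at least two arrows.
\end{defi}

For $t\geq0$ let $Q_{>t}$ be the quiver with vertex set $V$ and with the arrows satisfying $u_\alpha>t$. An arrow $\alpha$ is the unique minimum on some cycle if and only if its ends are connected in $Q_{>u_\alpha}$. Hence
\begin{equation}\label{full}
u\text{ is ultrametric}\iff\text{all components of all }Q_{>t}\text{ are full subquivers of }Q.
\end{equation}

With a flow tree $H$ we associate the flow
\[u_H=\sum_{S\in H^\circ}\ell_S\one_{E(S)} .\]
On the arrows between $A_S$ and $B_S$ it takes the value $\tau_S=\sum_{S'\supseteq S}\ell_{S'}$. For a tropical curve, $\tau_S$ is the distance from $p$ to the vertex $x_S$, each edge being measured in units of its weighted direction.

\begin{pro}\label{ultra}
For generic $\theta$, the map $H\mapsto u_H$ is a bijection from the flow trees for $(Q,\theta)$ to the ultrametric flows in $\Delta^\circ$.
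\end{pro}

\begin{proof}
Equation \eqref{cone} says that $\partial u_H=\theta$, so $u_H\in\Delta^\circ$. Put $\tau_S=\infty$ for singletons. Since all $Q[S]$ are connected, the components of $Q_{>t}$ for the flow $u_H$ are the $Q[S]$, with $S$ maximal among the members of $H$ satisfying $\tau_S>t$. So $u_H$ is ultrametric by \eqref{full}. As $\tau$ increases strictly from a member to its children, each member of $H$ occurs for some $t$. Thus $u_H$ determines $H$.

Now let $u\in\Delta^\circ$ be ultrametric. The quiver $Q_{>0}=Q$ is connected, so the vertex sets of the components of all the $Q_{>t}$ form a hierarchy $H$. For $S\in H^\circ$ let $\ell_S>0$ be the length of the interval of those $t\geq0$ for which $S$ is a component. By \eqref{full},
\[u=\int_0^\infty\one_{\{\alpha\,:\,u_\alpha>t\}}\,dt=\sum_{S\in H^\circ}\ell_S\one_{E(S)} .\]
Applying $\partial$ gives \eqref{cone}. Since $\theta$ is generic, the $\sigma_S$ span $\R^V_0$. Hence $|H^\circ|\geq n-1$, so $H$ is binary and $u=u_H$.
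\end{proof}

\section{The GW/Kronecker correspondence in symplectic topology}\label{tori}

We can now state the main result.

\begin{thm}\label{main}
Let $Q$ be a quiver without loops and let $\theta$ be a regular stability.
\begin{enumerate}
\item For $u\in\Delta^\circ$, the torus $L(u)\subset M^\theta(Q)$ is non-displaceable if and only if $u$ is ultrametric.
\item If $\theta$ is generic, then $H\mapsto L(u_H)$ is a bijection from flow trees to non-displaceable Lagrangian toric fibres. The leading term equation of $L(u_H)$ has exactly $\mult(H)$ solutions in $H^1(L(u_H),\C^*)$.
\end{enumerate}
\end{thm}

Here the leading term equation is \eqref{lte} for the facets of $\Delta$, whether or not $\Delta$ is bounded. The proof rests on four lemmas. The first is McDuff's probe construction \cite{mcduff}, carried out along a cycle of the quiver.

\begin{lem}\label{probe}
If $u\in\Delta^\circ$ is not ultrametric, then $L(u)$ is displaceable.
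\end{lem}

\begin{proof}
Let $\alpha$ be the unique minimum of $u$ on a cycle $C$. Choose a spanning tree $T$ containing $C\setminus\{\alpha\}$, and let $M_T\subset M$ be the open set on which $X_\beta\neq0$ for all $\beta\in T$. Each point of $M_T$ has a unique representative for which these $X_\beta$ are real and positive. The remaining $X_\gamma$ are then Darboux coordinates. They identify $M_T$ with the set of those points of $\C^{E\setminus T}$ for which the unique solution $u'$ of
\[\partial u'=\theta,\qquad u'_\gamma=|X_\gamma|^2\quad(\gamma\notin T)\]
is positive on $T$.

Start from $u'=u$ and change $|X_\alpha|^2$ by $s$. This changes $u'$ by $\pm s$ on $C$, and not at all elsewhere. Since $u_\beta>u_\alpha$ for $\beta\in C\setminus\{\alpha\}$, positivity on $T$ is preserved for $|s|\leq u_\alpha$. Hence $M_T$ contains a product $D\times U$, where
\[D=\{|X_\alpha|^2<2u_\alpha+\varepsilon\}\]
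for some $\varepsilon>0$, and $U$ is a neighbourhood of the torus $L'=\{|X_\gamma|^2=u_\gamma\}$ in the other coordinates. We have $L(u)=\{|X_\alpha|^2=u_\alpha\}\times L'$.

The circle $|X_\alpha|^2=u_\alpha$ encloses less than half of the area of $D$, so a compactly supported Hamiltonian isotopy of $D$ displaces it. Multiply its Hamiltonian by a compactly supported function on $U$ which is $1$ near $L'$. The resulting isotopy displaces $L(u)$.
\end{proof}

Next we express \eqref{lte} in terms of the quiver. For $y\in\Hom(N,\C^*)$ put $y_\alpha=y(\nu_\alpha)$. Choose coefficients $c_\alpha\in\C^*$ for all arrows, although only those of the active arrows appear in \eqref{lte}.

\begin{lem}\label{graphlte}
Let $u\in\Delta^\circ$. A local system $y$ solves \eqref{lte} for the facets of $\Delta$ if and only if for every $t>0$ there is an $f\in\C^V$, constant on the components of $Q_{>t}$, such that
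\begin{equation}\label{tension}
c_\alpha y_\alpha=f_{\alpha^+}-f_{\alpha^-}\qquad\text{for all }\alpha\in E\text{ with }u_\alpha=t.
\end{equation}
\end{lem}

\begin{proof}
Let $N_{<t}\subset N\otimes\C$ be spanned by all $\nu_\beta$ with $u_\beta<t$. Since $N\otimes\C=\C^E/\delta\C^V$, the existence of $f$ is equivalent to
\begin{equation}\label{allarrows}
\sum_{\alpha:\,u_\alpha=t}c_\alpha y_\alpha\nu_\alpha\in N_{<t}.
\end{equation}
It remains to show that the inactive arrows may be omitted on both sides.

Suppose that $\alpha$ lies on a cycle on which $u\geq u_\alpha$. Sending $u_\alpha$ units of flow around this cycle, against the direction of $\alpha$, gives a point of $\Delta$ which vanishes on $\alpha$. So an inactive arrow $\alpha$ lies on no such cycle. Consider the quiver on $V$ formed by the arrows $\beta\neq\alpha$ with $u_\beta\geq u_\alpha$, and let $S$ be its component containing $\alpha^+$. Then $\alpha^-\notin S$. The vector $\delta\one_S$ has entry $1$ at $\alpha$, and its other non-zero entries are at arrows with $u_\beta<u_\alpha$. Hence $\nu_\alpha\in N_{<u_\alpha}$.

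Thus inactive arrows may be dropped from the sum in \eqref{allarrows}. By induction on the values of $u$, each $N_{<t}$ is also spanned by the classes of the active arrows with $u_\beta<t$.
\end{proof}

\begin{lem}\label{noncompact}
If \eqref{lte} for the facets of $\Delta$ has a solution at $u\in\Delta^\circ$, then $L(u)$ is non-displaceable in $M$.
\end{lem}

\begin{proof}
For bounded $\Delta$ this is Theorem \ref{fooo}. Let $\Delta$ be unbounded, and suppose that $L(u)$ is displaced by an isotopy supported over a compact set $K\subset\Delta$ containing $u$.

For large $R$, the inequality $\sum_\alpha u'_\alpha\leq R$ cuts out a simple polytope in $\Delta$, whose normal fan does not depend on $R$. The cones which do not contain the new ray are smooth. By \cite[Theorem 11.1.9]{cls}, a sequence of star subdivisions makes the fan smooth and leaves its smooth cones unchanged. Realizing each subdivision by a small truncation, we get the moment polytope of a compact toric manifold $Y$. Its facets are those of $\Delta$ and finitely many new ones, given by functions
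\[g(u')=a\Big(R-\sum_\alpha u'_\alpha\Big)+\sum_\alpha b_\alpha u'_\alpha-\varepsilon .\]
Here $0\leq\varepsilon\leq1$, and $a>0$ and $b_\alpha\geq0$ do not depend on $R$.

Take $R$ so large that every new $g$ exceeds $\max_\alpha u_\alpha$ on $K$. The parts of $M$ and of $Y$ on which all new $g$ are positive are symplectomorphic, compatibly with the moment maps. So the isotopy extends by the identity to $Y$, and displaces the fibre over $u$.

On the other hand, the conditions \eqref{lte} for $Y$ and for $\Delta$ agree when $t\leq\max_\alpha u_\alpha$. For larger $t$ they are vacuous, because the normals at a vertex of $\Delta$ already span $N\otimes\C$. This contradicts Theorem \ref{fooo}.
\end{proof}

\begin{lem}\label{count}
Let $\theta$ be generic and let $H$ be a flow tree. Then the leading term equation at $u_H$ has exactly $\mult(H)$ solutions.
\end{lem}

\begin{proof}
Every arrow joins $A_S$ and $B_S$ for exactly one $S\in H^\circ$. Put $\epsilon_\alpha=1$ if it points from $A_S$ to $B_S$, and $\epsilon_\alpha=-1$ otherwise. The sets $S$ with $\tau_S=t$ are pairwise disjoint, and their children are components of $Q_{>t}$. So by Lemma \ref{graphlte}, with all $c_\alpha=1$, the solutions are the local systems of the form
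\[y_\alpha=\epsilon_\alpha z_S\quad\text{for }\alpha\text{ between }A_S\text{ and }B_S,\qquad z\in(\C^*)^{H^\circ}.\]
Different $z$ give different $y$, since there is an arrow between $A_S$ and $B_S$ for each $S$.

Extend $\partial$ to a homomorphism $(\C^*)^E\to G=\Z^V_0\otimes\C^*$. A tuple $y\in(\C^*)^E$ defines a character of $N$ if and only if $\partial y=1$. For $y$ as above this condition is
\begin{equation}\label{binomial}
\prod_{S\in H^\circ}z_S^{\,\rho_S}=(\partial\epsilon)^{-1}\quad\text{in }G,\qquad\text{where }\rho_S=\sigma_S-\sigma_{A_S}-\sigma_{B_S}.
\end{equation}
Since $\sigma$ vanishes for singletons, the $\rho_S$ are obtained from the $\sigma_S$ by a unitriangular matrix. By Lemma \ref{det}, the left hand side of \eqref{binomial} is therefore an isogeny $(\C^*)^{H^\circ}\to G$ of degree $\prod_Sm_S$. Each of its fibres has $\mult(H)$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
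One implication in (1) is Lemma \ref{probe}. For the other, let $u$ be ultrametric. For each $t$ choose $f^t\in\C^V$ constant on the components of $Q_{>t}$, with different values on different components. The ends of $\alpha$ lie in different components of $Q_{>u_\alpha}$, so
\[c_\alpha=(\delta f^{u_\alpha})_\alpha\]
is non-zero. With these coefficients the trivial local system satisfies \eqref{tension}. By Lemmas \ref{graphlte} and \ref{noncompact}, $L(u)$ is non-displaceable.

Part (2) follows from (1), Proposition \ref{ultra} and Lemma \ref{count}.
\end{proof}

For generic $\theta$, Lemma \ref{count} provides a solution with all $c_\alpha=1$, so only that case of Theorem \ref{fooo} is needed for (2). Together with Proposition \ref{curves} we obtain the announced correspondence.

\begin{kor}\label{maintrop}
In the situation of Section \ref{tropical}, let $p$ be far out. For a tropical curve $h$ with flow tree $H$ put $L_h=L(u_H)$. Then $h\mapsto L_h$ is a bijection from the set of tropical curves to the set of non-displaceable Lagrangian toric fibres of $M^\theta(Q_{\bf v})$. The leading term equation of $L_h$ has $\mult(h)$ solutions. In particular, $N^{\rm trop}$ is the number of pairs consisting of a non-displaceable fibre and a solution of its leading term equation.
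\end{kor}

\section{A bijection between localization data and tropical curves}\label{trees}

Throughout this section $\theta$ is generic. Fix $\lambda\in\Z^E$. The weight of a cycle with a chosen sense of traversal is $\sum\pm\lambda_\alpha$, the sign being positive for arrows traversed forwards. We assume that no cycle has weight zero; for instance the $\lambda_\alpha$ may be distinct powers of $2$.

Let $T$ be a spanning tree and $\beta\notin T$. We write $\lambda_T(\beta)$ for the weight of the cycle in $T\cup\{\beta\}$, traversed in the direction of $\beta$, and put
\[\ind(T)=\#\{\beta\notin T\mid\lambda_T(\beta)>0\}.\]
For stable $T$, the representations with $X_\alpha=1$ on $T$ form an affine chart of $M$. The $\C^*$-action $X_\alpha\mapsto s^{\lambda_\alpha}X_\alpha$ has weight $\lambda_T(\beta)$ on the coordinate $X_\beta$ of this chart. So $\ind(T)$ is the dimension of the attracting cell of $T$.

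A \emph{labelled flow tree} is a flow tree $H$ together with integers $0\leq r_S<m_S$ for $S\in H^\circ$. Thus $H$ has $\mult(H)$ labellings. Let $\mathcal F(Q,\theta)$ be the set of labelled flow trees, and let $b_S$ be the number of arrows from $B_S$ to $A_S$.

\begin{thm}\label{bijection}
The construction below gives an injection $\Psi:\mathcal F(Q,\theta)\to\mathcal T(Q,\theta)$ with
\[\ind\Psi(H,r)=\sum_{S\in H^\circ}(b_S+r_S).\]
If $Q$ is acyclic, then $\Psi$ is a bijection.
\end{thm}

\subsection{Matching the arrows of a cut}
Let $V=A\sqcup B$. Call an arrow \emph{forward} if it points from $A$ to $B$, and \emph{backward} if it points from $B$ to $A$. Assume that there are $a$ forward and $b$ backward arrows, with $a>b$. Fix spanning trees $T_A$ of $Q[A]$ and $T_B$ of $Q[B]$. For a forward or backward arrow $\alpha$ put $T_\alpha=T_A\cup T_B\cup\{\alpha\}$.

Subtracting some $\delta f$ from $\lambda$ does not change the weights of cycles, so we may assume that $\lambda$ vanishes on $T_A\cup T_B$. Put $\epsilon_\alpha=1$ for forward and $\epsilon_\alpha=-1$ for backward arrows, and $x_\alpha=\epsilon_\alpha\lambda_\alpha$. For two different arrows of the cut we have
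\begin{equation}\label{reduced}
\lambda_{T_\alpha}(\beta)=\epsilon_\beta(x_\beta-x_\alpha).
\end{equation}
So the $x_\alpha$ are distinct, and their order does not depend on $f$.

List the arrows of the cut by decreasing $x_\alpha$. Draw the path which starts at height $b$, and goes up by one for each forward arrow and down by one for each backward arrow. It ends at height $a$. The \emph{level} of $\alpha$ is the integer $k(\alpha)$ such that its step joins the heights $k(\alpha)$ and $k(\alpha)+1$.

If a level contains an odd number of steps, call the first of them \emph{free}. Match the other steps of each level in consecutive pairs.

\begin{lem}\label{matching}$~$
\begin{enumerate}
\item We have $\ind(T_\alpha)=\ind(T_A)+\ind(T_B)+k(\alpha)$.
\item Every backward arrow is matched with a forward arrow of the same level.
\item The free arrows are forward. There is one on each of the levels $b,\dots,a-1$, and there are no others.
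\end{enumerate}
\end{lem}

\begin{proof}
The arrows of $Q[A]$ and $Q[B]$ contribute $\ind(T_A)+\ind(T_B)$ to $\ind(T_\alpha)$. By \eqref{reduced}, the cut contributes the number of forward arrows listed before $\alpha$ plus the number of backward arrows listed after $\alpha$. This sum is the height before the step of $\alpha$ if $\alpha$ is forward, and the height after it if $\alpha$ is backward. In both cases it equals $k(\alpha)$, which proves (1).

The steps of a given level $k$ go alternately up and down. Their number is odd exactly when the path starts and ends on different sides of height $k+\frac12$, that is, when $b\leq k<a$. In that case the first of them goes up. This gives (2) and (3).
\end{proof}

\subsection{Recursive construction of localization data}
Put $\theta_t=\theta-t\sigma_V$. Call $t>0$ a \emph{wall} if $\theta_t$ is not regular. Since $\theta$ is regular, there are finitely many walls.

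\begin{lem}\label{walls}
At a wall $t$ there is exactly one decomposition $V=A\sqcup B$ into non-empty sets with $\theta_t(A)=0$ and $m(A,B)>0$. The only subsets on which $\theta_t$ vanishes are $\emptyset$, $A$, $B$ and $V$. The restrictions $\theta_t|_A$ and $\theta_t|_B$ are generic stabilities for $Q[A]$ and $Q[B]$.
\end{lem}

\begin{proof}
Let $\theta_t(A)=0$ with $\emptyset\neq A\subsetneq V$, and let $B$ be the complement of $A$. Then $t\,m(A,B)=\theta(A)\neq0$. After exchanging $A$ and $B$ if necessary, we have $m(A,B)>0$. The map
\[x\mapsto x-\frac{x(A)}{m(A,B)}\,\sigma_V\]
is a projection of $\R^V_0$ onto $\R^A_0\oplus\R^B_0$, defined over $\Q$, and it sends $\theta$ to $\theta_t$. Hence $\theta_t$ lies in no proper rational subspace of $\R^A_0\oplus\R^B_0$. In particular its two restrictions are generic. The linear form $x\mapsto x(S)$ vanishes identically on $\R^A_0\oplus\R^B_0$ only for $S=\emptyset,A,B,V$, which gives the other assertions.
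\end{proof}

For a wall $t$ we write $A_t$, $B_t$ for these two sets, $m_t=m(A_t,B_t)$, and $b_t$ for the number of arrows from $B_t$ to $A_t$. We put
\[\mathcal T_t=\mathcal T(Q[A_t],\theta_t|_{A_t})\times\mathcal T(Q[B_t],\theta_t|_{B_t})\times\{0,\dots,m_t-1\}.\]
The index of $(T_A,T_B,r)\in\mathcal T_t$ is defined as $\ind(T_A)+\ind(T_B)+b_t+r$.

\begin{pro}\label{crossing}
For a wall $t$ and small $\varepsilon>0$, there is an index preserving bijection
\[\mathcal T(Q,\theta_{t-\varepsilon})\longrightarrow\mathcal T(Q,\theta_{t+\varepsilon})\sqcup\mathcal T_t .\]
\end{pro}

\begin{proof}
Write $A=A_t$ and $B=B_t$, and let $T$ be a spanning tree. Suppose first that $T$ has more than one arrow between $A$ and $B$. Then its flow takes values $\theta_t(S)$ with $S\neq\emptyset,A,B,V$. These are non-zero by Lemma \ref{walls}. So $T$ is stable before the wall if and only if it is stable after it, and in that case we send it to itself.

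Every other spanning tree has the form $T_\alpha=T_A\cup T_B\cup\{\alpha\}$. At time $t$ its flow vanishes on $\alpha$. On $T_A$ and $T_B$ it is the flow for $\theta_t|_A$ and $\theta_t|_B$, which vanishes nowhere. At time $t\mp\varepsilon$ the flow on $\alpha$ is $\pm\epsilon_\alpha m_t\varepsilon$. Therefore $T_\alpha$ is stable before the wall if and only if $T_A$ and $T_B$ are stable at time $t$ and $\alpha$ is forward. It is stable after the wall if and only if $T_A$ and $T_B$ are stable at time $t$ and $\alpha$ is backward.

Now use the matching defined by $T_A$ and $T_B$. If the forward arrow $\alpha$ is matched with $\beta$, send $T_\alpha$ to $T_\beta$. If $\alpha$ is free, send $T_\alpha$ to $(T_A,T_B,k(\alpha)-b_t)\in\mathcal T_t$. By Lemma \ref{matching} this is a bijection which preserves the index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bijection}]
We use induction on $n$. For $n=1$ both sets have one element, of index zero. Let $n\geq2$, and let $t_\infty$ be larger than all walls. The set of stable trees is constant between walls. Composing the bijections of Proposition \ref{crossing}, we get an index preserving bijection
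\begin{equation}\label{Trec}
\mathcal T(Q,\theta)\cong\mathcal T(Q,\theta_{t_\infty})\sqcup\bigsqcup_{\text{walls }t}\mathcal T_t .
\end{equation}

Let $H$ be a flow tree and put $t=\ell_V$. By \eqref{cone},
\[\theta_t=\sum_{S\subset A_V}\ell_S\sigma_S+\sum_{S\subset B_V}\ell_S\sigma_S .\]
So $t$ is a wall with $(A_t,B_t)=(A_V,B_V)$, and $H$ restricts to flow trees for $\theta_t|_{A_t}$ and $\theta_t|_{B_t}$. Conversely, a wall and two such flow trees define a flow tree for $\theta$. Hence
\begin{equation}\label{Frec}
\mathcal F(Q,\theta)=\bigsqcup_{\text{walls }t}\mathcal F(Q[A_t],\theta_t|_{A_t})\times\mathcal F(Q[B_t],\theta_t|_{B_t})\times\{0,\dots,m_t-1\}.
\end{equation}
By induction, the term of \eqref{Frec} belonging to $t$ injects into $\mathcal T_t$. Together with \eqref{Trec} this defines $\Psi$, and the formula for the index follows.

Suppose that $Q$ is acyclic. Its full subquivers are acyclic too, so these injections are bijections. It remains to see that $\mathcal T(Q,\theta_{t_\infty})$ is empty. This is clear if $Q$ has no arrows. Otherwise $Q$ has a source $i$ with an outgoing arrow. Then $(\sigma_V)_i>0$, so $(\theta_t)_i<0$ for large $t$. But $(\partial u)_i\geq0$ for every non-negative $u$.
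\end{proof}

\begin{rem}\label{algorithm}
For acyclic $Q$, the inverse of $\Psi$ can be computed for a single stable tree. Increase $t$ until the flow on some arrow $\alpha$ of the tree drops to zero. If $\alpha$ is matched, replace it by its partner and continue. If $\alpha$ is free, delete it, record a vertex with label $k(\alpha)-b_t$, and treat the two halves in the same way.

Read backwards, this builds every localization datum from two smaller ones, by adding an arrow and then making a sequence of exchanges. It differs from the construction in \cite[Section 6.2]{rsw}, which adds one sink at a time, and we do not decide the conjecture made there about that construction.
\end{rem}

\begin{kor}\label{cells}
In the situation of Section \ref{tropical}, let $Q_{\bf v}$ be acyclic and let $p$ be far out; for example, consider the situation of \eqref{rswid}. Then $\Psi$ assigns to each tropical curve $h$ a set of $\mult(h)$ localization data, and each localization datum belongs to exactly one curve. The union $M_h\subset M$ of their attracting cells has class
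\[[M_h]=q^{\frac12\dim M}\prod_{P}\frac{q^{\mult_P(h)/2}-q^{-\mult_P(h)/2}}{q^{1/2}-q^{-1/2}}\]
in the Grothendieck ring of varieties. Here $P$ runs over the vertices of $h$, and the right hand side is a polynomial in the class $q$ of the affine line.
\end{kor}

\begin{proof}
Combine Proposition \ref{curves} with Theorem \ref{bijection}. If $h$ has flow tree $H$, then
\[[M_h]=\prod_{S\in H^\circ}q^{b_S}(1+q+\dots+q^{m_S-1}).\]
The factor of $S$ is symmetric about the degree $\frac12(2b_S+m_S-1)$. There are $2b_S+m_S$ arrows between $A_S$ and $B_S$, so these degrees add up to $\frac12(|E|-n+1)=\frac12\dim M$.
\end{proof}

Since $M$ is projective, it is the disjoint union of the $M_h$. Summing over $h$ gives a bijective proof of \eqref{rswid}, and of its refinement to Poincar\'e polynomials in \cite{fs}.

\section{Examples and discussion}\label{examples}

\subsection{The case $(2,3)$}\label{ex23}
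Take two vectors $(1,0)$ and three vectors $(0,1)$. Then $Q_{\bf v}$ is the complete bipartite quiver with sources $i_1,i_2$ and sinks $j_1,j_2,j_3$. Put $p=0$, the horizontal lines at heights $-25,-23$, and the vertical lines at abscissas $-20,-16,-12$. (A small perturbation makes the data generic and does not affect the combinatorics below.) The polyhedron $\Delta$ is the hexagon of non-negative $2\times3$ matrices with row sums $25,23$ and column sums $20,16,12$, and $M$ is the del Pezzo surface of degree six.

A matrix is ultrametric if the smallest entry of any two columns occurs at least twice in them. There are three such matrices:
\[\begin{pmatrix}3&13&9\\17&3&3\end{pmatrix},\qquad\begin{pmatrix}15&5&5\\5&11&7\end{pmatrix},\qquad\begin{pmatrix}11&8&6\\9&8&6\end{pmatrix}.\]
They correspond to tropical curves of multiplicities $1$, $1$ and $4$, as in \cite[Section 6.3]{rsw}. So $M$ has exactly three non-displaceable Lagrangian toric fibres.

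The first wall is $t=3$, with $A=\{i_2,j_1\}$. The forward arrows are $i_2\to j_2$ and $i_2\to j_3$, and the backward arrow is $i_1\to j_1$. Two of the six stable trees become unstable there. One of them is assigned to the first curve, and the other exchanges its forward arrow for $i_1\to j_1$. The same happens at $t=5$, with $A=\{i_1,j_1\}$. The four remaining trees lose the sink $j_3$ at $t=6$, and they make up the third curve.

\subsection{Lines in special position}
Move the horizontal lines of Section \ref{ex23} to heights $-26,-22$. The stability is still regular, but now the matrices
\[\begin{pmatrix}20-s&s&6\\s&16-s&6\end{pmatrix},\qquad6\leq s\leq8,\]
are all ultrametric. By Theorem \ref{main}(1), $M$ contains an interval of non-displaceable fibres, of the kind discovered in \cite{fooo2}. The tropical picture explains it. The points $(-20,-26)$ and $(-16,-22)$ lie on a line of slope one. The edges issuing from them overlap, so the vertex at which they join can slide.

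\subsection{An oriented cycle}
Let $v_1=(1,0)$, $v_2=(0,1)$ and $v_3=(-1,-2)$. The quiver $Q_{\bf v}$ has arrows $\alpha:1\to2$, $\beta:2\to3$ and $\gamma,\gamma':3\to1$, and $\sigma_V=(-1,0,1)$. Choose the lines and $p$ so that $\theta_2<0<\theta_3$. Then $u_\alpha>u_\beta$ on $\Delta$, and
\[M=\{|X_\gamma|^2+|X_{\gamma'}|^2-|X_\beta|^2=\theta_3\}/U(1)\]
is the total space of $\mathcal O_{\PP^1}(-1)$. The only ultrametric flow has $u_\beta=u_\gamma=u_{\gamma'}=\theta_3$. Its flow tree has $H^\circ=\{V,\{1,2\}\}$ and multiplicity one, and this remains so as $p$ moves further out.

Thus $N^{\rm trop}=1$, whereas $\chi(M)=2$. The identity \eqref{rswid} does not extend to this quiver, but Corollary \ref{maintrop} does: there is one curve, one non-displaceable fibre, and one solution of its leading term equation.

\end{document}
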